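\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\ci}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\N}[1]{\left\lVert#1\right\rVert}
\newcommand{\con}[1]{\overline{#1}}
\newcommand{\media}[1]{\left\langle#1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{CR structures on every contact three-manifold with solutions to the
CR Yamabe problem blowing up at prescribed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on every closed cooriented contact three-manifold the smooth CR
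structures for which the set of solutions to the CR Yamabe problem is not compact
are dense in the uniform topology, and that the solutions can be made to blow up at
any prescribed finite set of points. On $S^3$ such structures, with one blow-up point,
accumulate smoothly at the standard one. They are built from rapidly oscillating
deformations on a sequence of annuli, which cancel to infinite order the interaction
of the bubbles with each other and with the rest of the manifold.
\end{abstract}

\section{Introduction}
Once the Yamabe problem had been solved, attention turned to the whole set of its
solutions. Schoen conjectured that this set is compact unless the manifold is
conformally the round sphere. The conjecture holds up to dimension $24$ by the work of
Khuri, Marques and Schoen \cite{KMS}, and it fails from dimension $25$ on by the
examples of Brendle \cite{B} and of Brendle and Marques \cite{BM}.

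\vspace{3mm}

On a three-dimensional CR manifold $(M,J)$ with contact form $\theta$, the
corresponding problem asks for a form $u^2\theta$ with constant Webster curvature. In
the only case in which compactness is an issue, that of positive CR Yamabe constant,
this amounts to the equation
\begin{equation}\label{Yamabe}
 L_Ju=2u^3,\qquad u>0,
\end{equation}
where $L_J$ is the conformal sublaplacian (see Section \ref{Prelim}). Solutions exist
by the work of Jerison and Lee \cite{JL}, Gamara \cite{G}, and Gamara and Yacoub
\cite{GY}.

Using the Liouville theorem of \cite{CLMR}, Afeltra \cite{A} proved that the set of
solutions is compact when the pseudohermitian mass is positive at every point. By the
positive mass theorem of \cite{CMY1} and a result of Takeuchi \cite{T}, this covers all
embeddable structures other than the standard sphere. A five-dimensional analogue is
in \cite{AHP1}. Without embeddability the mass can be negative. This happens for Rossi
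spheres close to the standard one, which have no CR Yamabe minimizer \cite{CMY2} and
carry a non-convergent CR Yamabe flow \cite{AHP2}. The earlier work closest to the
present one is that of Afeltra and Pinamonti \cite{AP}. Their theorem asserts the
existence of a nonstandard structure on $S^3$ with an unbounded sequence of solutions,
each of which is close to a single bubble. An equivariant version is given in
\cite{AHP1}.

\vspace{3mm}

These examples are perturbations of the standard sphere, which already has a
non-compact family of solutions. One would like to know whether the phenomenon is tied
to the sphere, and whether more than one bubble can form. We show that the topology,
the contact structure, and the number and position of the bubbles pose no obstruction
at all.

Given a finite set $S\subset M$, we say that a sequence $u_m$ of solutions to
\eqref{Yamabe} \emph{blows up at $S$} if $u_m\to0$ locally uniformly on $M\setminus S$
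and
$$u_m^4\,\theta\wedge d\theta\rightharpoonup4\pi^2\sum_{p\in S}\delta_p .$$
The constant $4\pi^2$ is the volume of one bubble.

\begin{theorem}\label{Main}
 Let $M$ be a closed connected three-manifold with a contact form $\theta$, let $J_*$
 be any CR structure on $\ker\theta$, let $S\subset M$ be finite and nonempty, and let
 $\delta>0$. There exists a smooth, non spherical CR structure $J$ on $\ker\theta$,
 with $\N{J-J_*}_{C^0}<\delta$, such that equation \eqref{Yamabe} has a sequence of
 solutions blowing up at $S$.

 If $J_*$ has positive CR Yamabe constant, $J$ can be chosen equal to $J_*$ outside any
 given neighborhood of $S$.
\end{theorem}

\begin{theorem}\label{Sphere}
 If $J_*$ is the standard structure of $S^3$ and $S$ is a single point, then for every
 $\ell$ one can require in Theorem \ref{Main} that $\N{J-J_*}_{C^\ell}<\delta$.
\end{theorem}

In particular every closed orientable three-manifold carries CR structures with
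infinitely many solutions and with any given number of bubbles. By \cite{A}, none of
these structures is embeddable. They are smooth but not real analytic, and we do not
know whether analytic examples exist.

As in \cite{BeM,B,AP}, we superpose infinitely many small deformations, each of which
produces one solution through the Lyapunov-Schmidt method. In Brendle's examples the
dimension is large, and a concentrated bubble hardly feels the rest of the manifold.
Here the opposite is true. A bubble at scale $r$ has a tail of size $r$, so a fixed
deformation located anywhere contributes in general a term of order $r^2$ to its
energy. On the other hand, smoothness forces a deformation living at scale $r$ to be
smaller than any power of $r$. For this reason we were unable to verify the estimates of
\cite[Section 4]{AP}, where the errors near the $k$-th deformed ball are bounded in terms
of the amplitude of that ball, although the earlier balls have much larger amplitudes.
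We do not use those estimates, and Theorem \ref{Sphere} gives an independent proof of
the theorem of \cite{AP}.

Our strategy is to cancel the long range interaction to all orders. It has three steps.

First, we show that rapid oscillations of $J$ act on the equation like an arbitrary
potential, of either sign (Section \ref{Osc}). This rests on the fact, found in
\cite{CMY2} and \cite{ACMY}, that the second variation of the total Webster curvature
has opposite signs in embeddable and non-embeddable directions. We combine it with the
classical two-scale expansions of homogenization theory \cite{BLP}.

Second, we expand a would-be solution away from $S$ in powers of its scale, and we call
$J$ balanced of order $m$ if this expansion matches that of the bubble to order $m$ at
$S$. We show that a potential on a small annulus controls both the obstructions to
raising the order and the obstructions to having an exact solution at that scale
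(Section \ref{LS}). There are exactly as many independent moments of the potential as
there are obstructions, so infinitely many determinants have to be nonzero. We achieve
this by shifting the bubble generically in the Reeb direction.

Finally, as in Borel's lemma on Taylor series, the corrections of high order are small
in high norms, so they add up to a smooth structure. All the parameters are then chosen
at once by a fixed point theorem (Section \ref{Constr}).

\section{Preliminaries}\label{Prelim}
General references for this section are \cite{DT}, \cite{FS} and
\cite[Section 5]{JL}.

By a CR structure we mean a smooth complex structure $J$ on $\ker\theta$ such that
$d\theta(\cdot,J\cdot)$ is positive definite. It is spherical if it is locally
equivalent to the standard sphere. Integrals are taken with respect to
$\theta\wedge d\theta$. The conformal sublaplacian $L_J=-4\Delta_J+R_J$, where $R_J$ is
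the Webster curvature, is symmetric and hypoelliptic. It satisfies
\begin{equation}\label{Cov}
 L_{J,q^2\theta}\,u=q^{-3}L_{J,\theta}(qu)\qquad(q>0).
\end{equation}
Let $X$ be the Folland-Stein space of functions in $L^2(M)$ with horizontal gradient in
$L^2$. It embeds in $L^4$, and compactly in $L^2$; hence $L^{4/3}\subset X'$. A
nonnegative, nonzero weak solution $u\in X$ of $L_Ju=2u^3$ is smooth and positive
\cite[Section 5]{JL}.

We call $J$ \emph{positive} if $L_J$ is coercive on $X$. This means that the CR Yamabe
constant is positive, and it holds as soon as $L_Ju>0$ for some smooth $u>0$. We norm
$X$ by $\N{u}^2=\int uL_{J^\circ}u$, for a fixed positive $J^\circ$. For operators from
$X$ to $X'$, and structures in a uniformly bounded set, H\"older's inequality gives
\begin{equation}\label{OpNorm}
 \N{L_J-L_{J'}}\le C\left(\N{J-J'}_{L^\infty}+\N{R_J-R_{J'}}_{L^2}\right).
\end{equation}
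If $r>0$ is constant, the substitution $(\theta,u)\mapsto(r^{-2}\theta,ru)$ preserves
equation \eqref{Yamabe} and the norms of $X$ and $L^4$. So it does not affect the
constants in the Sobolev inequality and in \eqref{OpNorm}.

\subsection{The Heisenberg group}
On $\H^1=\C\times\R$, with product $(z,t)(z',t')=(z+z',t+t'+2\Im z\con{z'})$ and
dilations $\delta_s(z,t)=(sz,s^2t)$, we set
$$Z=\partial_z+i\con z\partial_t,\qquad T=\partial_t,\qquad
\theta_0=dt+i(z\,d\con z-\con z\,dz),$$
$$\zeta=|z|^2-it,\qquad\rho=|\zeta|^{1/2}.$$
Then $Z\zeta=2\con z$ and $\con Z\zeta=0$. The symbol $\nabla^\ell$ stands for any
product of $\ell$ of the fields $Z,\con Z$. We fix a smooth cutoff function $\chi_1$ of
$\rho$, equal to $1$ for $\rho\le1$ and to $0$ for $\rho\ge2$, and put
$\chi_s=\chi_1\circ\delta_{1/s}$.

For a complex function $f$ with $|f|<1$, let $J_f$ be the structure generated by
$Z+f\con Z$, and let $L_f$, $R_f$ be its conformal sublaplacian and Webster curvature
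with respect to $\theta_0$. Thus $L_0=-2(Z\con Z+\con ZZ)$. By Darboux's theorem, around
any point of $M$ there is a chart in which $\theta=\theta_0$. Acting on $z$ by
$SL_2(\R)$, we can arrange that a given structure is $J_f$ with $f(0)=0$.

Degrees of homogeneity, including those of polynomials, refer to the dilations. We write
$\ci P_N$ for the real homogeneous polynomials of degree $N$, and we call a function
harmonic if $L_0$ annihilates it. The fundamental solution of $L_0$ is the symmetric
kernel $\Gamma(x,x')=c_0\,\rho(x'^{-1}x)^{-2}$.

The inversion $\iota:(z,\zeta)\mapsto(z/\zeta,1/\zeta)$ is a CR involution of
$\H^1\setminus\{0\}$ with $\iota^*\theta_0=\rho^{-4}\theta_0$. By \eqref{Cov}, the
Kelvin transform $g^*=\rho^{-2}\,g\circ\iota$ satisfies
$L_0g^*=\rho^{-6}(L_0g)\circ\iota$.

\begin{lemma}\label{Local}
 \emph{(i)} Let $\beta>-1$ be not an integer. Let $y$ be a finite energy solution of
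 $L_0y=g$ on $\{\rho<1\}$, with $|g|\le\rho^{\beta-2}$ and $\N{y}_{L^4}\le1$. There is a
 unique harmonic polynomial $P$ of degree less than $\beta$ (zero if $\beta<0$) such that
 $|y-P|\le C\rho^\beta$ for $\rho\le\frac12$. The constant $C$ and the coefficients of
 $P$ are bounded in terms of $\beta$.

 \emph{(ii)} The map $L_0:\ci P_{N+2}\to\ci P_N$ is onto.
\end{lemma}

\begin{proof}
 (i) We have $g\in L^{4/3}$. So $y$ differs from $\int\Gamma(\cdot,x')g(x')\,dx'$ by a
 harmonic function bounded in $L^4$, to which Taylor's formula applies. Let
 $\ell=\lfloor\beta\rfloor$, and subtract from $\Gamma(x,x')$ its Taylor polynomial of
 degree $\ell$ in $x$ at $0$, which is harmonic in $x$. Its term of degree $i$ is
 $O(\rho(x)^i\rho(x')^{-2-i})$, which is integrable against $g$ since $i<\beta$. For
 $\rho(x')\ge C\rho(x)$ the remainder is $O(\rho(x)^{\ell+1}\rho(x')^{-3-\ell})$, and
 this region contributes $O(\rho(x)^\beta)$ since $\beta<\ell+1$. In the region
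 $\rho(x')\le C\rho(x)$, the kernel and each Taylor term contribute
 $O(\rho(x)^\beta)$ by scaling.

 (ii) Given $P\in\ci P_N$, take the Taylor component of degree $N+2$ of the smooth
 function $\int\Gamma(\cdot,x')(\chi_1P)(x')\,dx'$.
\end{proof}

\subsection{Bubbles}
For $\alpha\in\C$ with $|\alpha|=1$ and $\Re\alpha>0$, the function
$$U=\frac{\sqrt{2\Re\alpha}}{|\zeta+\alpha|}$$
is a Jerison-Lee bubble centered on the $t$-axis: $L_0U=2U^3$ and $\int U^4=4\pi^2$. By
\cite[Lemma 5]{MU}, the space $\ci Z$ of solutions of $L_0\phi=6U^2\phi$ with
$\phi\in L^4$ and $\nabla\phi\in L^2$ is four-dimensional. It consists of the
derivatives of $U$ along translations and dilations, so its elements are real analytic
and $O(U)$.

The bubble at scale $r$ is $r^{-1}U\circ\delta_{1/r}=r\Phi(r^2)$, where
$$\Phi(\mu)=\frac{\sqrt{2\Re\alpha}}{|\zeta+\mu\alpha|}=\sum_{j\ge0}\mu^j\Phi_j
\qquad(\rho^2>\mu).$$
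Here $\Phi_j$ is homogeneous of degree $-2-2j$, and $|\Phi_j|\le\sqrt2\rho^{-2-2j}$. We
write $[\,\cdot\,]_j$ for the coefficient of $\mu^j$ in a power series, with
$[\,\cdot\,]_{-1}=0$. Then
$$L_0\Phi_j=2[\Phi^3]_{j-1}.$$
The Kelvin transform of $U$ is $W=\sqrt{2\Re\alpha}/|1+\alpha\zeta|$. If
$W_j\in\ci P_{2j}$ are its Taylor components, then $\Phi_j=W_j^*$.

The following lemma is proved in Appendix \ref{AppB}. From now on $\alpha$ is the number
it provides.

\begin{lemma}\label{Alpha}
 One can choose $\alpha$ so that the following holds for every $N\ge0$. If
 $Q\in\ci P_N\oplus\ci P_{N-2}\oplus\cdots$ satisfies $L_0Q-6W^2Q=O(\rho^N)$ at the
 origin, and the Taylor component of degree $N$ of $WQ$ vanishes, then $Q=0$.
\end{lemma}

For $m\ge0$ let $\ci K_m$ be the finite dimensional space of tuples
$\psi=(\psi_0,\dots,\psi_m)$ such that $\psi_j$ is the Kelvin transform of a real
polynomial of degree at most $2(m-j)+1$, and
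\begin{equation}\label{Adjoint}
 L_0\psi_j=6\sum_{i>j}[\Phi^2]_{i-j-1}\,\psi_i\qquad\text{on }\H^1\setminus\{0\}.
\end{equation}
In terms of $Q_j=\psi_j^*$ this system reads
\begin{equation}\label{AdjointQ}
 L_0Q_j=6\sum_{i>j}\ \sum_{a+b=i-j-1}W_aW_bQ_i .
\end{equation}

\begin{lemma}\label{Duality}
 \emph{(i)} If $\psi\in\ci K_m$, $\phi\in\ci Z$ and $\sum_j\Phi_j\psi_j+U\phi$ vanishes
 on a nonempty open set, then $\psi=0$ and $\phi=0$.

 \emph{(ii)} Let $P_0,\dots,P_m$ be harmonic polynomials with $\deg P_j\le2(m-j)+1$. If
 $\sum_j\int\psi_jL_0(\chi_{1/2}P_j)=0$ for all $\psi\in\ci K_m$, then every $P_j$ is
 zero.
\end{lemma}

\begin{proof}
 (i) By analyticity the sum vanishes on $\H^1\setminus\{0\}$. The function $U\phi$ is
 bounded, while $\sum\Phi_j\psi_j$ is a finite sum of homogeneous functions of negative
 degree. Hence $\phi=0$ and each homogeneous component vanishes. Fix $N\le2m+1$, let
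 $Q_j'$ be the component of $Q_j$ of degree $N-2j$, and let $Q=\sum Q_j'$. By
 \eqref{AdjointQ}, $L_0Q-6W^2Q=O(\rho^N)$. The component of degree $-4-N$ of
 $\sum\Phi_j\psi_j$ is $\rho^{-4}(\sum W_jQ_j')\circ\iota$, and $\sum W_jQ_j'$ is the
 component of degree $N$ of $WQ$. Lemma \ref{Alpha} gives $Q=0$.

 (ii) Otherwise let $j$ be the least index with $P_j\ne0$. Choose a coordinate derivative
 $\partial$, homogeneous of order $\ell\le\deg P_j$, with $\partial P_j(0)\ne0$, and put
 $\psi_j(x')=\partial_x\Gamma(x,x')|_{x=0}$. Then
 $\int\psi_jL_0(\chi_{1/2}P_j)=\partial P_j(0)$. The function $Q_j=\psi_j^*$ is harmonic
 away from $0$ and homogeneous of degree $\ell\ge0$. Its singularity is therefore
 removable, and $Q_j\in\ci P_\ell$. Set $Q_i=0$ for $i>j$. By Lemma \ref{Local}(ii) we
 can solve \eqref{AdjointQ} with $Q_i\in\ci P_{\ell+2(j-i)}$ for $i=j-1,\dots,0$. For the
 resulting $\psi\in\ci K_m$ the sum in the statement equals $\partial P_j(0)$, a
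 contradiction.
\end{proof}

\section{Oscillating CR structures}\label{Osc}
Let $\ci N$ be the compact quotient of $\H^1$ by the left action of the lattice
$(\Z+i\Z)\times\Z$, and let $\media{\cdot}$ denote the mean value on $\ci N$. The fields
$Z,T$ and the form $\theta_0$ descend to $\ci N$. For a constant $a$ with $|a|<1$ we have
$R_a=0$. The operator $L_a$ is invertible on the smooth functions on $\ci N$ with mean
zero, and its inverse depends smoothly on $a$. For $e\in C^\infty(\ci N;\C)$ write
$$L_{a+se}=L_a+sL_a'(e)+s^2L_a''(e)+O(s^3),$$
and put $R_a'(e)=L_a'(e)1$, $R_a''(e)=L_a''(e)1$. By Proposition \ref{Formulas}(i),
$R_a'(e)$ has mean zero. So we can define the real quadratic form
$$\kappa_a(e)=\media{R_a''(e)-R_a'(e)\,L_a^{-1}R_a'(e)}.$$
We will use the following two functions on $\ci N$, both of mean zero:
$$e_+(y)=\sum_{g\in\Z+i\Z}\exp\big(-2\pi\zeta((g,0)y)\big),\qquad
e_-(z,t)=\cos(2\pi\Re z).$$

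\begin{lemma}\label{Signs}
 There is $\delta_0>0$ such that $\kappa_a(e_+)>0>\kappa_a(e_-)$ for $|a|\le\delta_0$.
 Moreover $e_+$ and $e_-$ are orthogonal with respect to $\kappa_a$.
\end{lemma}

\begin{proof}
 By Proposition \ref{Formulas},
 $$R_0'(e)=-\Re\con Z^2e,\qquad\media{R_0''(e)}=\media{\Im(\con e\,Te)}.$$
 We have $\con Ze_+=0$, $Te_+=2\pi ie_+$ and $e_+(0)>0$. Hence
 $\kappa_0(e_+)=2\pi\media{|e_+|^2}>0$. On the other hand $Te_-=0$ and
 $R_0'(e_-)=\pi^2e_-$, so $\kappa_0(e_-)<0$. The signs persist for small $a$. The
 translation $t\mapsto t+\frac12$ preserves $\kappa_a$ and $e_-$ and changes the sign of
 $e_+$, which gives the orthogonality.
\end{proof}

The next proposition says that an oscillating deformation acts like a potential. We will
apply it both to functions and to truncated power series, so we let $u$ take values in an
algebra.

\begin{proposition}\label{Simulation}
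 Let $\Omega\subset\H^1$ be bounded and open, and let $f_0\in C^\infty(\con\Omega)$
 satisfy $|f_0|\le\delta_0$. Let $B$ be a compact subset of a finite dimensional subspace
 of $C_c^\infty(\Omega;\R)$, and let $K\ge1$ be an integer. For $V\in B$, $\eta>0$ small
 and $\eta^K\le\tau\le1$ there is $f\in C_c^\infty(\Omega;\C)$ with
 $$|\nabla^\ell f|\le C_\ell\,\tau\eta^{1-\ell}\qquad(\ell\ge0)$$
 and with the following property. Let $\ci R$ be a finite dimensional commutative real
 algebra, $\nu\in\ci R$ and $u\in C^\infty(\con\Omega;\ci R)$. Then there is
 $w\in C_c^\infty(\Omega;\ci R)$ such that $|w|\le C\tau\eta$ and
 $$L_{f_0+f}(u+w)-2\nu(u+w)^3=L_{f_0}u-2\nu u^3+\tau^2Vu+O(\tau^2\eta)$$
 uniformly on $\Omega$. The constants do not depend on $V,\tau,\eta$, and $f,w$ depend
 continuously on $V$.
\end{proposition}

\begin{proof}
 For a function $G$ on $\Omega\times\ci N$ put $G^\eta(x)=G(x,\delta_{1/\eta}x)$. Then
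 $Z(G^\eta)=(Z_xG+\eta^{-1}Z_yG)^\eta$, and likewise for $\con Z$. Below, $a$ stands for
 $f_0(x)$, and operators with subscript $a$ act in the variable $y\in\ci N$.

 Choose a real $\xi\in C_c^\infty(\Omega)$ equal to $1$ on the supports of all $V\in B$,
 and a constant $C_0>\sup_B\sup_\Omega|V|$. Define
 $$F(x,y)=\xi(x)\left(\sqrt{\frac{C_0+V(x)}{\kappa_a(e_+)}}\;e_+(y)
 +\sqrt{\frac{C_0}{-\kappa_a(e_-)}}\;e_-(y)\right),\qquad f=\tau\eta F^\eta.$$
 By Lemma \ref{Signs}, $\kappa_a(F(x,\cdot))=V(x)$.

 By Proposition \ref{Formulas}(i) and Taylor's formula,
 $$L_{f_0+f}=L_{f_0}+\tau L'+\tau^2L''+\tau^3L''',$$
 where $L'$ is linear and $L''$ is quadratic in $\eta F^\eta$. The coefficients of
 $\nabla^j$ in $L'$, $L''$, $L'''$ are respectively $O(\eta^{j-1})$, $O(\eta^j)$,
 $O(\eta^{j+1})$. We look for $w=\tau w'+\tau^2w''$ with $\nabla^jw'=O(\eta^{1-j})$ and
 $\nabla^jw''=O(\eta^{2-j})$. For such $w$,
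 \begin{multline}\label{Brackets}
  L_{f_0+f}(u+w)-2\nu(u+w)^3=L_{f_0}u-2\nu u^3
  +\tau\left[(L_{f_0}-6\nu u^2)w'+L'u\right]\\
  +\tau^2\left[L_{f_0}w''+L'w'+L''u\right]+O(\tau^2\eta).
 \end{multline}

 Call $G$ oscillating if it is smooth, vanishes for $x\notin\operatorname{supp}\xi$, and
 has mean zero in $y$ for each $x$. This class contains $F$. It is preserved by
 derivatives, by multiplication by functions of $x$, and by $L_a^{-1}$. Consequently
 $$L'u=\eta^{-1}(uR_a'(F))^\eta+G'^{\,\eta}+\eta G''^{\,\eta}$$
 with $G',G''$ oscillating. Similarly, for oscillating $G$,
 $$(L_{f_0}-6\nu u^2)G^\eta=\eta^{-2}(L_aG)^\eta+\eta^{-1}\hat G^\eta+\check G^\eta$$
 with $\hat G,\check G$ oscillating. Inverting $L_a$ at each order, we find oscillating
 $G_1,\dots,G_{K+2}$ such that $w'=\sum\eta^\ell G_\ell^\eta$ makes the first bracket in
 \eqref{Brackets} $O(\eta^{K+1})$, hence $O(\tau\eta)$. The first of them is
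 $G_1=u\varphi$, where $\varphi=-L_a^{-1}R_a'(F)$.

 The terms of order $\eta^0$ in $L'w'+L''u$ are those in which both derivatives fall on
 the variable $y$. Therefore
 $$L'w'+L''u=(uH)^\eta+O(\eta),\qquad H=L_a'(F)\varphi+R_a''(F).$$
 Since $L_a'(F)$ is symmetric, the mean of $H$ in $y$ is
 $\media{\varphi R_a'(F)+R_a''(F)}=\kappa_a(F)=V$. With
 $w''=\eta^2\left(uL_a^{-1}(V-H)\right)^\eta$, the second bracket equals $Vu+O(\eta)$.
\end{proof}

A first application reduces Theorem \ref{Main} to the case in which $J_*$ is positive.

\begin{lemma}\label{Positive}
 Every CR structure $J_*$ is a uniform limit of positive ones.
\end{lemma}

\begin{proof}
 Cover $M$ by finitely many relatively compact domains $\Omega_1,\dots,\Omega_l$ of
 Darboux charts in which $J_*=J_{f_0}$ with $|f_0|\le\delta_0/2$. Choose
 $V_i\in C_c^\infty(\Omega_i)$ with $R_{J_*}+\sum V_i\ge1$. Starting from the structure
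 $J_*$ and the function $u=1$, apply Proposition \ref{Simulation} in each $\Omega_i$ in
 turn, with $\tau=K=1$, $\nu=0$ and $V=V_i$. At each step we choose $\eta$ after the
 previous steps. Then the structure and $u$ change uniformly as little as we like, so the
 bound $|f_0|\le\delta_0$ persists, while $L_Ju$ changes by $V_iu$ up to an arbitrarily
 small error. At the end $u>0$ and $L_Ju\ge\frac12$.
\end{proof}

\section{Lyapunov-Schmidt method}\label{LS}
Let $S$ consist of $n$ points, and fix disjoint Darboux charts centered at them. Formulas
involving $\rho$, $U$, $\Phi_j$ or $\chi_s$ are understood in all the charts at once, and
compactly supported functions are extended by zero.

\begin{definition}
 A positive structure $J$ is \emph{balanced of order $m$} if, for some $r_0>0$, it equals
 $J_0$ on $\{\rho\le2r_0\}$ and there is $v=\sum_{j=0}^m\mu^jv_j$, with
 $v_j\in C^\infty(M\setminus S)$, such that for $0\le j\le m$
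 \begin{equation}\label{Balanced}
  L_Jv_j=2[v^3]_{j-1}\ \text{ on }M\setminus S,\qquad
  |v_j-\Phi_j|\le C\rho^{2(m-j)-\frac12}\ \text{ for }\rho\le2r_0 .
 \end{equation}
 A \emph{balanced family of order $m$} is a family of such pairs $(J,v)$, with common
 $r_0$ and $C$, depending continuously (in $C^\infty(M)$ and $C^\infty(M\setminus S)$) on
 a parameter in a compact metric space $\Lambda$.
\end{definition}

The function $v_0$ is a sum of Green's functions with poles in $S$. Already for $m=1$,
\eqref{Balanced} requires that the mass at each pole cancel the effect of the other
poles.

Let $A=\{1<\rho<\frac32\}$. By Lemma \ref{Duality}(i) there is a subspace
$\ci V_m\subset C_c^\infty(A;\R)^n$ which the pairing
\begin{equation}\label{Pairing}
 V(\psi,\phi)=\int V\Big(\sum_{j=0}^m\Phi_j\psi_j+U\phi\Big),\qquad
 (\psi,\phi)\in\ci K_m^n\oplus\ci Z^n,
\end{equation}
identifies with the dual of $\ci K_m^n\oplus\ci Z^n$. The integral is summed over the $n$
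charts. Let $B_m$ be the closed unit ball of a Euclidean norm on $\ci V_m$.

For the rest of this section we fix $m$ and a balanced family of order $m$, and we let
$r\to0$. All estimates are uniform on $\Lambda\times B_m$.

\subsection{Approximate solutions}
Set
$$\lambda=r_0/r,\qquad\eta=r^{1/4},\qquad\tau=r^{m+\frac12},\qquad
\varepsilon=r^{2m+\frac32}=o(\tau^2).$$
We replace $\theta$ by $r^{-2}\theta$, dilate the charts by $1/r$, and replace $v_j$ by
$r^{2j+2}v_j$, keeping the same names. The equations in \eqref{Balanced} still hold, and
now $J=J_0$ on $\{\rho\le2\lambda\}$. The rest of $M$ has volume $O(\lambda^4)$, and
there we put $\rho=2\lambda$. The functions $h_j=v_j-\chi_\lambda\Phi_j$ satisfy
\begin{equation}\label{hj}
 |h_j|\le C\varepsilon\rho^{2(m-j)-\frac12}\le C\rho^{-2-2j}\qquad
 \text{on }M\setminus S .
\end{equation}
We put $h_{m+1}=0$ and $h=\sum\mu^jh_j$.

Given $V\in B_m$, let $f_V$ be the function given in each chart by Proposition
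\ref{Simulation}, with $\Omega=A$, $f_0=0$ and $K=4m+2$.

We add a harmless term which guarantees that the result is not spherical. In the Cayley
chart the Rossi structures have the form $J_{s\varphi_0}$ with $\varphi_0$ smooth
\cite[Section 2.1]{AP}. For $s\ne0$ they are nowhere spherical, being homogeneous, simply
connected and not embeddable (see \cite{CMY2}). Fix a smooth $f_{\rm R}$ with compact
support in $\{\frac32<\rho<2\}$ and equal to $\varphi_0$ on an open set.

Let $J'$ be equal to $J_f$, with $f=f_V+\tau^3f_{\rm R}$, on $\{1<\rho<2\}$, and to $J$
elsewhere. The function $f$ depends only on $m$, $r$ and $V$. By Proposition
\ref{Formulas}(i), the coefficients of $L_f-L_0$ are $O(\tau/\eta)$. So \eqref{OpNorm}
gives
\begin{equation}\label{Small}
 \N{L_{J'}-L_J}\le C\tau/\eta=o(1),
\end{equation}
and $L_{J'}$ is uniformly coercive.

Proposition \ref{Simulation} gives a corrector $w$ for $\ci R=\R$, $\nu=1$, $u=U$. It also
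gives a corrector $\sum\mu^jw_j$ for $\ci R=\R[\mu]/(\mu^{m+2})$, $\nu=\mu$, $u=\Phi$. We
define
$$\tilde u=\chi_\lambda U+(1-\chi_2)\sum_{j=0}^mh_j+w,\qquad
\tilde v_j=\chi_\lambda\Phi_j+(1-\chi_2)h_j+w_j\quad(0\le j\le m+1).$$
With $\tilde v=\sum\mu^j\tilde v_j$, the errors are
$$E=L_{J'}\tilde u-2\tilde u^3,\qquad E_j=L_{J'}\tilde v_j-2[\tilde v^3]_{j-1}.$$

\begin{lemma}\label{Errors}
 The functions $E$ and $E_j$ vanish for $\rho\le1$, and
 $$\N{E-\tau^2VU}_{L^{4/3}}+\N{E_j-\tau^2V\Phi_j}_{L^{4/3}}=o(\tau^2),$$
 $$\N{\tilde u-\chi_\lambda U}_{L^4}+\N{\tilde v_j-\chi_\lambda\Phi_j}_{L^4}=o(1).$$
\end{lemma}

\begin{proof}
 By \eqref{hj},
 $\N{(1-\chi_2)h_j}_{L^4}\le C\varepsilon\lambda^{2m+\frac12}\le C/\lambda$. This gives
 the second estimate. For the first one we distinguish four regions.

 For $\rho\le2$ the terms with $h_j$ are absent. The errors vanish for $\rho\le1$. For
 $1\le\rho\le2$ they equal $\tau^2VU$ and $\tau^2V\Phi_j$ up to $O(\tau^2\eta+\tau^3)$, by
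 Proposition \ref{Simulation}.

 On $\{\rho\le\lambda\}$ we have $L_0h_j=2[(\Phi+h)^3-\Phi^3]_{j-1}$ for $j\le m$. By
 \eqref{hj} and interior estimates, $h_j$, $\nabla h_j$ and $L_0h_j$ are $O(\varepsilon)$
 for $2\le\rho\le4$. So are the errors in this region.

 For $4\le\rho\le\lambda$ we have $U=\sum_{j\ge0}\Phi_j$. Hence $E_j=0$ for $j\le m$, and
 $$E_{m+1}=-2[(\Phi+h)^3-\Phi^3]_m,\qquad E=-2\sum_{l\ge m}[(\Phi+h)^3-\Phi^3]_l .$$
 Every monomial in the $l$-th bracket contains a factor $h_i$. By \eqref{hj} it is
 $O(\varepsilon\rho^{2(m-l)-\frac92})$. So the errors are $O(\varepsilon\rho^{-9/2})$.

 For $\rho\ge\lambda$ we have $v_j=O(\lambda^{-2-2j})$ and
 $\tilde u=\sum_{j\le m}v_j+\chi_\lambda\sum_{j>m}\Phi_j$. Again $E_j=0$ for $j\le m$.
 The errors $E$ and $E_{m+1}$ are $O(\lambda^{-2m-6})=O(\varepsilon\rho^{-9/2})$.

 Finally, $\rho^{-9/2}$ is bounded in $L^{4/3}(\{\rho\ge4\})$ independently of $r$, and
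 $\varepsilon=o(\tau^2)$.
\end{proof}

\subsection{Reduction to finitely many equations}
We carry out two reductions. The first gives the obstruction to raising the order.

\begin{proposition}\label{Raise}
 For $r$ small there is a continuous map $\Theta':\Lambda\times B_m\to(\ci K_m^n)^*$ such
 that
 $$\Theta'(\psi)=\int V\sum_j\Phi_j\psi_j+o(1)$$
 for every $\psi\in\ci K_m^n$, and such that the structures $J'$ parametrized by the zero
 set of $\Theta'$ form a balanced family of order $m+1$.
\end{proposition}

\begin{proof}
 Let $\beta_j=2(m-j)+\frac32$. For $j=0,\dots,m+1$ we construct $k_j\in X$ and, in each
 chart, a harmonic polynomial $P_j$ of degree less than $\beta_j$. Writing
 $k=\sum\mu^jk_j$, they will satisfy
 \begin{equation}\label{Hierarchy}
  L_{J'}(\tilde v_j+k_j)-2[(\tilde v+k)^3]_{j-1}=-L_0(\chi_{1/2}P_j)
  \qquad\text{on }M\setminus S,
 \end{equation}
 \begin{equation}\label{kj}
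  \N{k_j}\le C\tau^2,\qquad|k_j|\le C\tau^2\rho^{\beta_j}\quad\text{for }\rho\le2^{-j-1}.
 \end{equation}
 Suppose that $k_i$ has been constructed for $i<j$. These functions determine
 $$g_j=-E_j+2[(\tilde v+k)^3-\tilde v^3]_{j-1}.$$
 For $\rho\le2^{-j}$ we have $\tilde v=\Phi$ and $E_j=0$, so
 $|g_j|\le C\tau^2\rho^{\beta_{j-1}-4}=C\tau^2\rho^{\beta_j-2}$. Outside this set the
 $\tilde v_i$ are bounded in $L^4$. Since $\beta_j>-1$, H\"older's inequality and Lemma
 \ref{Errors} give $\N{g_j}_{L^{4/3}}\le C\tau^2$.

 Let $y_j=L_{J'}^{-1}g_j\in X$. Let $P_j$ be the polynomial which Lemma \ref{Local}(i),
 rescaled to $\{\rho<2^{-j}\}$, associates with $y_j$. Then $k_j=y_j-\chi_{1/2}P_j$
 satisfies \eqref{Hierarchy} and \eqref{kj}. It is smooth on $M\setminus S$ by
 hypoellipticity. By dominated convergence, all these objects depend continuously on the
 parameters. Note that $P_{m+1}=0$, because $\beta_{m+1}<0$.

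 Define
 $$\Theta'(\psi)=-\tau^{-2}\sum_{j=0}^m\int\psi_j\,L_0(\chi_{1/2}P_j).$$
 If $\Theta'=0$, then all the $P_j$ vanish by Lemma \ref{Duality}(ii). In that case, after
 undoing the rescaling, \eqref{Hierarchy} and \eqref{kj} are exactly the conditions
 \eqref{Balanced} of order $m+1$ for $(J',\tilde v+k)$, with $r/2$ in place of $r_0$.

 It remains to compute $\Theta'$. We have $\psi_j=O(\rho^{-2})$ for large $\rho$ and
 $\psi_j=O(\rho^{-\beta_j-\frac32})$ for small $\rho$. Multiply \eqref{Hierarchy} by
 $\chi_\lambda\psi_j$, integrate by parts, and sum over $j\le m$. There is no contribution
 from $S$: by \eqref{kj}, inserting the cutoff $1-\chi_s$ produces an error $O(s^{1/2})$.
 We obtain
 \begin{multline*}
  \tau^2\Theta'(\psi)=\sum_j\int E_j\chi_\lambda\psi_j
  +\sum_j\int k_jL_{J'}(\chi_\lambda\psi_j)\\
  -2\sum_j\int[(\tilde v+k)^3-\tilde v^3]_{j-1}\,\chi_\lambda\psi_j .
 \end{multline*}
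 By Lemma \ref{Errors}, the first sum is $\tau^2\int V\sum\Phi_j\psi_j+o(\tau^2)$.

 The difference $L_{J'}(\chi_\lambda\psi_j)-\chi_\lambda L_0\psi_j$ is $O(\tau/\eta)$ on
 $\{1<\rho<2\}$, is $O(\lambda^{-4})$ on $\{\lambda<\rho<2\lambda\}$, and vanishes
 elsewhere. So it is $o(1)$ in $L^{4/3}$, and the second sum is
 $$\sum_j\int\chi_\lambda k_jL_0\psi_j+o(\tau^2).$$

 In the third sum we may replace $\tilde v$ by $\Phi$ and drop the terms which are
 nonlinear in $k$, at the cost of $o(\tau^2)$. For $\rho\ge2^{-m-2}$ this follows from
 H\"older's inequality and Lemma \ref{Errors}. For $\rho\le2^{-m-2}$ we have
 $\tilde v=\Phi$, and the dropped terms are $O(\tau^4\rho^{-7/2})$, which is integrable.
 Thus the last line equals
 $$-6\sum_{i<j}\int\chi_\lambda[\Phi^2]_{j-i-1}\,k_i\psi_j+o(\tau^2).$$
 By \eqref{Adjoint} this cancels the second sum up to $o(\tau^2)$.
\end{proof}

The second reduction gives the obstruction to having an exact solution. Since further
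deformations will be added later, we allow a small perturbation of $J'$.

\begin{proposition}\label{Solve}
 Let $r$ be small. To every point of $\Lambda\times B_m$ and every CR structure $\tilde J$
 with $\N{L_{\tilde J}-L_{J'}}\le\tau^3$ one can associate $\Theta''\in(\ci Z^n)^*$,
 depending continuously on the point and on the operator $L_{\tilde J}$, such that
 $$\Theta''(\phi)=\int VU\phi+o(1)$$
 for every $\phi\in\ci Z^n$. If $\Theta''=0$, then $L_{\tilde J}u=2u^3$ has a smooth
 positive solution with $\N{u-\chi_\lambda U}_{L^4}=o(1)$. Both $o(1)$ terms are uniform in
 $\tilde J$.
\end{proposition}

\begin{proof}
 For $\phi\in\ci Z^n$ write $\hat\phi=\chi_\lambda\phi$. Then
 \begin{equation}\label{AlmostKernel}
  (L_J-6\chi_\lambda^2U^2)\hat\phi=o(1)\qquad\text{in }X'.
 \end{equation}
 Consider the operator from $X\times\ci Z^n$ to $X'\times(\ci Z^n)^*$ given by
 $$(k,\sigma)\mapsto\Big(L_Jk-6\chi_\lambda^2U^2k-U^2\hat\sigma,\ \
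 \phi\mapsto\int U^2\hat\phi\,k\Big).$$
 It is Fredholm of index zero. We claim that it has a uniformly bounded inverse for small
 $r$.

 If not, along a sequence $r\to0$ there are pairs with $\N k+|\sigma|=1$ whose images tend
 to zero. Testing with $\hat\sigma$ and using \eqref{AlmostKernel}, we get $\sigma\to0$.
 In each chart a subsequence of $k$ converges weakly to an element of $\ci Z$. This limit
 is orthogonal to $U^2\ci Z$, so it is zero. Local compactness and $U\in L^4$ then give
 $\int\chi_\lambda^2U^2k^2\to0$. Testing with $k$ and using coercivity, we get
 $\N k\to0$, a contradiction.

 By \eqref{Small} and Lemma \ref{Errors}, the operator $L_{\tilde J}-6\tilde u^2$ differs
 from $L_J-6\chi_\lambda^2U^2$ by $o(1)$ in norm. The equation
 $L_{J'}\tilde u=2\tilde u^3+E$ shows that $\N{\tilde u}\le C$. Therefore
 $$L_{\tilde J}\tilde u-2\tilde u^3=\tau^2VU+o(\tau^2)\qquad\text{in }X'.$$
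 By the contraction principle, the system
 \begin{equation}\label{Projected}
  L_{\tilde J}(\tilde u+k)-2(\tilde u+k)^3=U^2\hat\sigma,\qquad
  \int U^2\hat\phi\,k=0\quad\text{for all }\phi\in\ci Z^n
 \end{equation}
 has a unique solution with $\N k+|\sigma|\le C\tau^2$, which depends continuously on the
 data. Put $\Theta''(\phi)=\tau^{-2}\int U^2\hat\sigma\hat\phi$. Testing \eqref{Projected}
 with $\hat\phi$ and using \eqref{AlmostKernel} gives the stated expansion.

 If $\Theta''=0$, then $\sigma=0$, so $u=\tilde u+k$ solves $L_{\tilde J}u=2u^3$. Moreover
 $\N{u-\chi_\lambda U}_{L^4}=o(1)$. In particular $u\ne0$, and its negative part satisfies
 $\N{u_-}_{L^4}=o(1)$. Testing the equation with $u_-$ gives
 $\N{u_-}^2\le C\N{u_-}_{L^4}^4=o(1)\N{u_-}^2$. Hence $u\ge0$, and so $u$ is smooth and
 positive.
\end{proof}

\section{Construction of CR structures with prescribed blow-up}\label{Constr}
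We return to the original contact form and charts, and iterate the construction of the
previous section.

\begin{proposition}\label{Iteration}
 Let $\hat J$ be balanced of order $m_0$ and let $\delta>0$. There is a smooth, non
 spherical CR structure $J$, equal to $\hat J$ outside $\{\rho<\delta\}$ and with
 $\N{J-\hat J}_{C^{\lfloor m_0/3\rfloor}}\le\delta$, for which \eqref{Yamabe} has a
 sequence of solutions blowing up at $S$.
\end{proposition}

\begin{proof}
 We may assume that $\delta$ is so small that every operator within distance $\delta$ of
 $L_{\hat J}$ is coercive. We define by induction on $m\ge m_0$:
 \begin{itemize}
  \item structures $J^m$, depending continuously on a point of $\prod_{m_0\le l<m}B_l$;
  \item a compact subset $\Lambda_m$ of this product, over which $J^m$ is a balanced
  family of order $m$;
  \item a radius $r_m$, with the corresponding amplitude $\tau_m=r_m^{m+1/2}$.
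 \end{itemize}
 We start with $J^{m_0}=\hat J$, and $\Lambda_{m_0}$ is a point. Given $J^m$ and
 $\Lambda_m$, we apply Section \ref{LS} with $r=r_m$. We let $J^{m+1}$ be the structure
 $J'$ obtained from $J^m$ and $V_m\in B_m$. This makes sense over the whole product,
 because the deformation depends only on $r_m$ and $V_m$. We let
 $\Lambda_{m+1}\subset\Lambda_m\times B_m$ be the zero set of $\Theta'$. We do not need to
 know in advance that it is nonempty.

 The deformation is supported in $\{r_m<\rho<2r_m\}$. A coordinate derivative costs at
 most two horizontal ones, so in the original charts
 $$\N{J^{m+1}-J^m}_{C^\ell}\le C\tau\eta\,(r_m\eta)^{-2\ell}
 =Cr_m^{\,m+\frac34-\frac52\ell},$$
 where $C$ does not depend on $r_m$. The exponent is positive for $\ell\le m/3$. In view of
 this and of \eqref{Small}, we can choose $r_m$ so small that, for all values of the
 parameters:
 \begin{enumerate}
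  \item[(a)] $2r_m<\delta$, $2r_m<r_{m-1}$ if $m>m_0$, and the number $\lambda$ of Section
  \ref{LS} exceeds $m$;
  \item[(b)] $\N{J^{m+1}-J^m}_{C^{\lfloor m/3\rfloor}}\le2^{-m-1}\delta$;
  \item[(c)] $\N{L_{J^{m+1}}-L_{J^m}}\le
  2^{-m-1}\min\{\delta,\tau_{m_0}^3,\dots,\tau_{m-1}^3\}$;
  \item[(d)] regarding $\Theta_m=(\Theta',\Theta'')$ as an element of $\ci V_m$ through
  \eqref{Pairing}, we have $|\Theta_m-V_m|\le1$ over $\Lambda_m\times B_m$, for every
  $\tilde J$ allowed in Proposition \ref{Solve}; and the $L^4$ error in that proposition is
  at most $2^{-m}$.
 \end{enumerate}

 Let $\mathbf B=\prod_{m\ge m_0}B_m$, with the product topology. By (b), for every
 $\mathbf V\in\mathbf B$ the structures $J^m$ converge in $C^\infty$ to a structure
 $J(\mathbf V)$. It satisfies the required estimate, and it coincides with a Rossi structure
 on an open set, so it is not spherical. By (c), the operator $L_{J(\mathbf V)}$ depends
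 continuously on $\mathbf V$, and
 $$\N{L_{J(\mathbf V)}-L_{J^{m+1}}}\le\tau_m^3\qquad\text{for every }m.$$
 So we may take $\tilde J=J(\mathbf V)$ in Proposition \ref{Solve} at every stage.

 In this way $\Theta_m$ becomes a continuous function on the closed set
 $$\mathbf B_m=\Lambda_m\times\prod_{l\ge m}B_l\subset\mathbf B .$$
 By (d), $V_m-\Theta_m$ maps $\mathbf B_m$ into the ball $B_m$. By Tietze's theorem it
 extends to a continuous map $\Psi_m:\mathbf B\to B_m$. By the Schauder-Tychonoff theorem,
 the map $(\Psi_m)_m:\mathbf B\to\mathbf B$ has a fixed point $\mathbf V$.

 We have $\mathbf V\in\mathbf B_{m_0}=\mathbf B$. If $\mathbf V\in\mathbf B_m$, then
 $V_m=\Psi_m(\mathbf V)$ means that $\Theta_m(\mathbf V)=0$. In particular $\Theta'=0$,
 that is, $\mathbf V\in\mathbf B_{m+1}$. By induction $\Theta_m(\mathbf V)=0$ for every
 $m$.

 Let $J=J(\mathbf V)$. Proposition \ref{Solve} gives for each $m$ a solution $u_m$ of
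 \eqref{Yamabe} with
 $$\N{u_m-r_m^{-1}(\chi_{\lambda_m}U)\circ\delta_{1/r_m}}_{L^4}\le2^{-m},$$
 where $r_m\to0$ and $\lambda_m\to\infty$. Hence
 $u_m^4\,\theta\wedge d\theta\rightharpoonup4\pi^2\sum_{p\in S}\delta_p$. On compact
 subsets of $M\setminus S$ the potential $2u_m^2$ tends to zero in $L^2$. There the usual
 Moser iteration gives $u_m\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
 By Lemma \ref{Positive} we may assume that $J_*$ is positive. Choose the charts at the
 points of $S$ so that $J_*=J_{f_0}$ with $f_0(0)=0$. As in \cite{CCH}, let $\hat J$ be
 obtained by replacing $f_0$ with $(1-\chi_s)f_0$, for $s$ small. Since $f_0=O(\rho)$, the
 structure changes by $O(s)$. By Proposition \ref{Formulas}(i), the Webster curvature
 changes by $O(1/s)$ on a set of volume $O(s^4)$. By \eqref{OpNorm}, $\hat J$ is still
 positive.

 The function $L_{\hat J}(\chi_{s/2}\Phi_0)$, computed on $M\setminus S$, vanishes near
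 $S$. So it extends to a smooth function $g$ on $M$. Then
 $v_0=\chi_{s/2}\Phi_0-L_{\hat J}^{-1}g$ satisfies $L_{\hat J}v_0=0$ on $M\setminus S$,
 and $v_0-\Phi_0$ is bounded near $S$. Thus $\hat J$ is balanced of order $0$, and
 Proposition \ref{Iteration} applies. When $J_*$ is positive to begin with, all the
 modifications take place in an arbitrarily small neighborhood of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sphere}]
 Identify $S^3$ with $\H^1\cup\{\infty\}$ by the Cayley transform, so that $S=\{0\}$. By
 \eqref{Cov} the choice of the contact form is immaterial. We take $\theta=q^2\theta_0$,
 where $q>0$ is smooth, equal to $1$ near $0$ and to $\rho^{-2}$ near $\infty$.

 The functions $v_j=\Phi_j/q$ equal $\Phi_j$ near $0$. They are smooth at $\infty$, where
 they equal $W_j\circ\iota$. By \eqref{Cov} they solve the equations in \eqref{Balanced}.
 So the standard structure is balanced of every order, and we apply Proposition
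 \ref{Iteration} with $m_0=3\ell$.
\end{proof}

\appendix
\section{Formulas for the sublaplacian and Webster curvature}\label{AppA}
Related computations can be found in the appendix of \cite{AP}. We need the structure of
$L_f$ and two exact formulas.

\begin{proposition}\label{Formulas}
 \emph{(i)} $L_fu$ is a finite sum of terms of the forms
 $$c(f)\nabla^2u,\qquad c(f)\nabla f\,\nabla u,\qquad c(f)(\nabla^2f)u,\qquad
 c(f)(\nabla f)(\nabla f)u,$$
 where the functions $c$ are smooth on the unit disc, and any factor $f$ may be replaced by
 $\con f$.

 \emph{(ii)} The linearization of $R_f$ at $f=0$ is $-\Re\con Z^2f$.

 \emph{(iii)} If $f$ is defined on $\ci N$, then
 $\displaystyle\media{R_f}=\media{\frac{\Im(\con f\,Tf)}{1-|f|^2}}$.
\end{proposition}

\begin{proof}
 Let $q=(1-|f|^2)^{-1/2}$. The frame and coframe
 $$Z_1=\frac q{\sqrt2}(Z+f\con Z),\qquad\theta^1=\sqrt2\,q\,(dz-\con f\,d\con z)$$
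 are dual to each other, and $d\theta_0=i\theta^1\wedge\theta^{\con1}$. The Tanaka-Webster
 connection form $\omega$ is purely imaginary and satisfies (see \cite{L})
 $$d\theta^1=\theta^1\wedge\omega+A^1{}_{\con1}\,\theta_0\wedge\theta^{\con1},\qquad
 d\omega\equiv R_f\,\theta^1\wedge\theta^{\con1}\pmod{\theta_0}.$$
 Write $\omega=i\gamma\theta_0+b\,\theta^1-\con b\,\theta^{\con1}$ with $\gamma$ real. The
 first equation gives $\con b=-d\theta^1(Z_1,Z_{\con1})$. This is linear in the first
 horizontal derivatives of $f$ and $\con f$, and equals $Z\con f/\sqrt2$ to first order. It
 also gives
 $$-i\gamma=d\theta^1(T,Z_1)=T\log q-q^2f\,T\con f=iq^2\Im(\con f\,Tf).$$
 The second equation gives
 $$R_f=-\gamma-2\Re(Z_{\con1}b)-2|b|^2 .$$
 This proves (ii). It also proves (i), because $T=\frac i2[Z,\con Z]$ and the sublaplacian
 is the operator associated with the form $\int2|Z_1u|^2$.

 Finally, on $\ci N$ we have $\theta_0\wedge d\omega=-iR_f\,\theta_0\wedge d\theta_0$ and
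 $d\theta_0\wedge\omega=i\gamma\,\theta_0\wedge d\theta_0$. By Stokes' theorem these two
 forms have the same integral. Hence $\media{R_f}=-\media\gamma$, which is (iii).
\end{proof}

\section{Choice of the bubble}\label{AppB}
\begin{proof}[Proof of Lemma \ref{Alpha}]
 Put $\alpha'=\con\alpha$, $a=1+\alpha\zeta$ and $a'=1+\alpha'\con\zeta$, so that
 $W^2=(\alpha+\alpha')/(aa')$. Let $g=WQ$. Since $L_0W=2W^3$,
 $$-\tfrac12W(L_0Q-6W^2Q)=Z\big(W^2\con Z(g/W^2)\big)+\con Z\big(W^2Z(g/W^2)\big)+2W^2g .$$
 Using $Z\zeta=2\con z$ and $\con Z\zeta=0$, the right-hand side becomes
 $$\ci Dg:=(Z\con Z+\con ZZ)g+\frac{2\alpha'}{a'}(zZg+g)
 +\frac{2\alpha}{a}(\con z\con Zg+g)+\frac{2(\alpha+\alpha')}{aa'}g .$$
 The Taylor series of $g$ contains only degrees of the parity of $N$, and by hypothesis not
 the degree $N$. So $g=g_0+O(\rho^{N+2})$ for a polynomial $g_0$ of degree at most $N-2$.
 Since $\ci D$ lowers degrees by at most $2$, we get $\ci Dg_0=O(\rho^N)$. It suffices to
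 prove that $g_0=0$, because then $Q=O(\rho^{N+2})$.

 The operator $\ci D$ commutes with the rotations of $z$, and $g_0$ is real. So it is
 enough to consider a component $z^lG(\zeta,\con\zeta)$ of $g_0$, with $l\ge0$ and
 $N=l+2d$. Here $G$ is a polynomial of ordinary degree less than $d$. With
 $s=\zeta+\con\zeta=2|z|^2$ we have $\ci D(z^lG)=2z^l\ci D_lG$, where
 \begin{multline*}
  \ci D_lG=2sG_{\zeta\con\zeta}+G_\zeta+(2l+1)G_{\con\zeta}
  +\frac{\alpha'}{a'}\big((l+1)G+sG_\zeta\big)\\
  +\frac\alpha a\big(G+sG_{\con\zeta}\big)+\frac{\alpha+\alpha'}{aa'}G .
 \end{multline*}
 The Taylor terms of $\ci D_lG$ of ordinary degree less than $d$ vanish. This is a square
 linear system for the coefficients of $G$.

 We now regard $\alpha$ and $\alpha'$ as independent. The entries of the system which send
 degree $i$ to degree $i'$ are homogeneous polynomials of degree $i'-i+1$ in
 $(\alpha,\alpha')$. So its determinant $D_{l,d}(\alpha,\alpha')$ is a homogeneous
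 polynomial.

 We claim that $D_{l,d}(1,0)\ne0$. For $(\alpha,\alpha')=(1,0)$,
 $$(1+\zeta)\ci D_lG=(1+\zeta)\big(2sG_{\zeta\con\zeta}+G_\zeta+(2l+1)G_{\con\zeta}\big)
 +sG_{\con\zeta}+2G .$$
 Suppose that $G\ne0$ solves the system, and let $G_j(\zeta)\con\zeta^{\,j}$ be its term
 with the highest power of $\con\zeta$. Then $\deg G_j<d-j$. The coefficient of
 $\con\zeta^{\,j}$ in the last display is
 $$(2j+1)(1+\zeta)G_j'+(j+2)G_j .$$
 This polynomial has degree less than $d-j$, and all its terms of degree less than $d-j$
 vanish. So it is zero. But its leading coefficient is that of $G_j$ multiplied by
 $(2j+1)\deg G_j+j+2>0$. This contradiction proves the claim.

 Therefore each of the countably many polynomials $D_{l,d}(1,\cdot)$ has finitely many
 roots. Choose $\alpha$ with $|\alpha|=1$ and $\Re\alpha>0$ such that $\con\alpha/\alpha$
 is none of these roots. Then $D_{l,d}(\alpha,\con\alpha)\ne0$ for all $l$ and $d$, and so
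 $g_0=0$.
\end{proof}

\end{document}
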